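\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\B}{\mathfrak B}
\newcommand{\hB}{\widehat{\mathfrak B}}
\newcommand{\CC}{\mathcal C}
\newcommand{\hC}{\widehat{\mathcal C}}
\newcommand{\DD}{\mathcal D}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\SC}{\mathcal S}
\newcommand{\OO}{\mathcal O}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\Rep}{\mathsf{Rep}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\FPdim}{FPdim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
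\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Modularization and Hopf forms of quasi-quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gainutdinov, Lentner and Ohrmann modularize small quantum groups by means of quasi-Hopf algebras $u(\omega,\sigma)$, which are defined for every finite-dimensional Nichols algebra of diagonal type. We study how much of the associator can be removed. For every such Nichols algebra, super and exceptional types included, we bound the rank of semisimple module categories from below in terms of $\omega$ and the root system. For small quantum groups, at all roots of unity, we find the possible ranks exactly.

The bound suggests that $u(\omega,\sigma)$ is twist equivalent to a Hopf algebra only if $\omega$ is a coboundary. We prove this under conditions on the roots and disprove it in general: there are factorizable counterexamples for every Dynkin diagram with two non-adjacent vertices labelled $-1$. We also extend the modularization theorem to all finite ribbon categories, with uniqueness, and confirm that its notion of modularization extends that of Brugui\`eres.
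\end{abstract}
\maketitle

\section{Introduction}

At an even root of unity a small quantum group is usually not factorizable. The main theorem of \cite[Thm.~6.7]{GLO} repairs this for the ribbon Hopf algebras $u_q(\g,\Lambda)$: their representation categories are modularized by those of factorizable ribbon quasi-Hopf algebras $\bar u$. These belong to a larger family $u(\omega,\sigma)$ \cite[Thm.~5.1]{GLO}. Its input is a finite abelian group $A$ of weights, a quadratic form $Q$ with abelian $3$-cocycle $(\omega,\sigma)$, and a finite-dimensional Nichols algebra of diagonal type. The case $\mathfrak{sl}_2$ is in \cite{CGR}. Negron \cite{N2,N3} has since constructed such algebras at arbitrary roots of unity, and Laugwitz and Walton \cite{LW} construct modular categories as relative centers.

The price of modularization is the associator, and one would like to know how much of it is intrinsic. A natural measure is the rank of semisimple module categories, since rank one means that the algebra is twist equivalent to a Hopf algebra. If $\omega$ is trivial on a subgroup $D\subseteq A$, restriction to the Cartan part gives a module category of rank $[A:D]$. A converse is not formal, because $\Vect_A^\omega$ is a quotient of $\Rep\,u(\omega,\sigma)$ and not a subcategory. The closest earlier results that we know \cite{EG,Li,LVZ} show that particular quasi-Hopf algebras are not twists of Hopf algebras by exhibiting a pointed subcategory with non-trivial associator. For $u_q(\mathfrak{sl}_2)$ at odd order, module categories are classified in \cite{Mo,NSS}.

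Our method is to degenerate the commutator of $E_i$ and $F_i$ to zero, so that $\Vect_A^\omega$ becomes a subcategory, and to carry a given module category along. The limit is in general not semisimple. We control it by giving generic values to powers of root vectors. The transfer of module categories to the graded algebra is taken from \cite{Mo,NSS}, and we organize it in the manner of Bichon's cogroupoids \cite{Bi}. De Concini--Kac algebras were used to study twists in \cite{N1}. The genericity step is modelled on Kleiman's transversality theorem \cite{Kl}.

\medskip
We now describe the results section by section.

Section~\ref{sec:pre} fixes notation. In Section~\ref{sec:mod} we decide when a finite ribbon category has a modularization in the sense of \cite{GLO}, prove that it is unique, and prove the conjecture in \cite[Rem.~6.6]{GLO}. The construction is the usual de-equivariantization \cite{Br,Mu,DGNO}; see \cite{N2,N3,SY} for non-semisimple versions. The point here is the comparison of definitions. Section~\ref{sec:family} sets up the degeneration.

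Section~\ref{sec:rank} contains the main theorem, which holds for all $u(\omega,\sigma)$. Let $a_i\in A$ be the weights of the generators, $\Phi^+$ the positive roots of the Nichols algebra, and $N_\gamma$ the order of $Q(\gamma)$, with $N_i$ for the simple roots. Let $\Phi_J^+$ consist of the roots supported on $J=\{i\mid N_ia_i=0\}$. For a character $x$ of $A$ put
\begin{equation}\label{eq:h}
h(x)=\prod_{\gamma\in\Phi^+\setminus\Phi_J^+}\bigl(1+x(\gamma)+\dots+x(\gamma)^{N_\gamma-1}\bigr).
\end{equation}
\emph{If there is an indecomposable semisimple module category of rank $r$, then $\omega$ is trivial on a subgroup $D$ such that at most $r$ characters of $A/D$ have $h(x)\neq0$. If $N_ia_i=0$ for all $i$, the ranks that occur are exactly the indices of the subgroups on which $\omega$ is trivial.}

In Section~\ref{sec:counter} we show that the last hypothesis cannot be dropped, even for $r=1$. We construct factorizable quasi-Hopf algebras $u(\omega,\sigma)$ with cohomologically non-trivial $\omega$ that are twist equivalent to Hopf algebras. The first has dimension $1024$. So no criterion in terms of $\omega$ alone is valid for the whole family. For arbitrary data we obtain a necessary condition and sufficient conditions, but not a complete criterion.

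Finally, Section~\ref{sec:app} applies the results to the modularized small quantum groups, for which the answer is complete.

\section{Preliminaries}\label{sec:pre}

The field $k$ is algebraically closed of characteristic zero, and tensor functors are exact. We use \cite{EGNO} for finite tensor categories and their module categories. A module category of rank one that is semisimple is the same as a fiber functor. A finite-dimensional quasi-Hopf algebra is twist equivalent to a Hopf algebra if and only if its representation category has a fiber functor.

\subsection{Quadratic forms and associators}

Let $Q$ be a quadratic form, possibly degenerate, on a finite abelian group $A$, and let $B(a,b)=Q(a+b)/Q(a)Q(b)$. Let $\SC$ be the associated pointed braided category, with simple objects $k_a$ and associator $\omega$. We call a subgroup $D\subseteq A$ \emph{untwisted} if $\omega|_D$ is a coboundary. Write $A[m]=\{a\mid ma=0\}$.

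\begin{lemma}\label{lem:omega}
The function $Q^m$ is a character $A[m]\to\{\pm1\}$. A subgroup $D$ is untwisted if and only if $Q^m$ is trivial on $D\cap A[m]$ for all $m$. If some subgroup of odd index is untwisted, then so is $A$.
\end{lemma}

\begin{proof}
On $A[m]$ we have $B^m=1$ and $Q(a)^{2m}=B(a,a)^m=1$. If $D$ is untwisted, then $Q|_D$ is the diagonal of a bicharacter, so $Q^m=1$ on $D\cap A[m]$. Conversely, under this condition the explicit cocycle of \cite[Prop.~2.13]{GLO} equals $1$. Finally, a character with values $\pm1$ is determined on the $2$-primary part.
\end{proof}

To avoid associators we work over a lattice. Choose a lattice $X$ with a surjection $X\to A$, with kernel $X_0$, and a bicharacter $\sigma$ on $X$ with $\sigma(\lambda,\lambda)=Q(\lambda)$. Let $\OO=\bigoplus_{\tau\in X_0}kz_\tau$ be the twisted group algebra with $z_\tau z_{\tau'}=\sigma(\tau,\tau')z_{\tau'}z_\tau$. It is a commutative transparent algebra among $X$-graded vector spaces braided by $\sigma$. We identify $\SC$ with the category of graded right $\OO$-modules with finite-dimensional homogeneous components. The tensor product is taken over $\OO$, using the left action $z_\tau v=\sigma(\tau,\lambda)vz_\tau$ on vectors of weight $\lambda$.

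\subsection{Nichols algebras}

Fix $a_1,\dots,a_n\in A$ with lifts $\alpha_i\in X$, and put $q_{ij}=\sigma(\alpha_i,\alpha_j)$. Assume that the Nichols algebra $\B$ with generators $E_i$ and braiding matrix $(q_{ij})$ is finite-dimensional. Its Dynkin diagram has vertex labels $Q(a_i)$ and edge labels $B(a_i,a_j)$. We use $\Phi^+$, $N_\gamma$, $J$ and $\Phi_J^+$ as in the introduction, and we denote a root and its images in $X$ and $A$ by the same letter.

We need the following results of Angiono \cite[Thm.~3.6, \S\S3--4]{An}; see also \cite[\S2.3]{AAR}. The distinguished pre-Nichols algebra $\widetilde\B$ is an $\mathbb N^n$-graded braided Hopf algebra. It has a PBW basis in root vectors $E_\gamma$, whose exponents are unbounded for Cartan roots and less than $N_\gamma$ for the others. It has a filtration whose associated graded algebra is the corresponding truncated quantum polynomial algebra. The powers $E_\gamma^{N_\gamma}$ for Cartan roots $\gamma$ generate a Hopf subalgebra, the quotient by them is $\B$, and
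\begin{equation}\label{eq:skew}
E_\gamma^{N_\gamma}y=\sigma(N_\gamma\gamma,\beta)\,yE_\gamma^{N_\gamma}\qquad\text{for $y$ of weight $\beta$.}
\end{equation}

\begin{lemma}\label{lem:pre}
There is an $\mathbb N^n$-graded braided Hopf algebra $\hB$, generated by primitive elements $E_i$, with Hopf subalgebras $Z\subseteq\hB_J\subseteq\hB$ such that:
\begin{enumerate}
\item $Z$ is a quantum polynomial algebra in the $E_\gamma^{N_\gamma}$ with $\gamma\in\Phi_J^+$. These elements have weights in $X_0$ and satisfy \eqref{eq:skew}. The algebra $\hB$ is free of finite rank over $Z$, and the quotient by these elements is $\B$.
\item The trivial $\hB_J$-module has a finite graded free resolution. The algebra $\hB$ is free over $\hB_J$, and $\hB\otimes_{\hB_J}k$ has graded character \eqref{eq:h}.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j\in J$. Then $B(a_j,a_i)^{N_j}=1$ for all $i$, so $j$ is a Cartan vertex. The reflection at $j$ is therefore $\beta\mapsto\beta-c\alpha_j$, where $Q(a_j)^c=B(a_j,\beta)$. It preserves $Q$ and the Dynkin diagram. If $\beta\in X_0$, then $N_j$ divides $c$, so the image of $\beta$ again lies in $X_0$. Hence every $\gamma\in\Phi_J^+$ is a Cartan root with $N_\gamma\gamma\in X_0$.

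Let $\hB$ be the quotient of $\widetilde\B$ by the $E_\gamma^{N_\gamma}$ for Cartan roots $\gamma\notin\Phi_J^+$. In the Hopf subalgebra of powers, these elements generate the span of all homogeneous elements not supported on $J$, which is a Hopf ideal. So $\hB$ is a Hopf algebra. Let $\hB_J$ be the span of its homogeneous elements supported on $J$. Part (1) follows from the PBW basis. The associated graded algebra of $\hB_J$ is a quantum polynomial algebra without truncation, which gives the resolution. A connected braided Hopf algebra is free over its Hopf subalgebras \cite[Prop.~2.2]{An}, and the character is read off from the PBW basis.
\end{proof}

\section{Modularization of finite ribbon categories}\label{sec:mod}

Let $\FF_\CC$ be the coend of a finite braided category $\CC$, and let $\Rad$ be the radical of its Hopf pairing. In \cite[Def.~6.5]{GLO}, a ribbon functor $F:\CC\to\DD$ to a modular category is called a \emph{modularization} if $F(\FF_\CC/\Rad)\cong\FF_\DD$ as Hopf algebras. We call $F$ \emph{surjective} if every object of $\DD$ is a subquotient of some $F(Y)$.

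\begin{theorem}\label{thm:mod}
Let $\CC$ be a finite ribbon category with M\"uger center $\CC'$.
\begin{enumerate}
\item A ribbon functor from $\CC$ to a modular category is a modularization if and only if it is surjective. For semisimple $\CC$ this is the notion of \cite{Br}.
\item A modularization exists if and only if $\CC'\cong\Rep\,G$ for a finite group $G$ and the twist is trivial on $\CC'$. Its target is then ribbon equivalent to the de-equivariantization $\CC_G$.
\item If moreover $\CC=\Rep\,H$ for a quasi-Hopf algebra $H$, then $\CC_G=\Rep\,\bar H$ for a factorizable ribbon quasi-Hopf algebra of dimension $\dim H/|G|$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use that $\FPdim\FF_\CC=\FPdim\CC$, and that the pairing is non-degenerate exactly when $\CC'=\Vect$ \cite{Sh}.

(1) Let $\mathcal E\subseteq\DD$ be the category of subquotients of objects $F(Y)$. The canonical Hopf algebra map $F(\FF_\CC)\to\FF_{\mathcal E}$ preserves the pairings, as in \cite[Prop.~6.8]{GLO}. It is an epimorphism, because the image of $V^*\otimes V$ in the coend contains that of $W^*\otimes W$ for every subquotient $W$ of $V$. Hence $F(\FF_\CC/\Rad)\cong\FF_{\mathcal E}/\Rad$. If $\mathcal E=\DD$, this is $\FF_\DD$. Conversely, if it is $\FF_\DD$, then $\FPdim\DD\le\FPdim\mathcal E$, so $\mathcal E=\DD$. A surjective image of a fusion category is a fusion category, and there subquotients are summands.

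(2) A surjective $F$ maps $\CC'$ to $\DD'=\Vect$ and is faithful. This proves necessity. Conversely, let $\CC_G$ be the ribbon category of modules over the algebra $k^G\in\CC'$, with free module functor $F_0$ and forgetful functor $I$. If $N\in\CC_G$ is transparent, then so is $F_0I(N)\cong\bigoplus_{g\in G}gN$. Hence $I(N)\in\CC'$, and the summand $N$ of $F_0I(N)$ is a multiple of the unit. So $\CC_G$ is modular, and $F_0$ is surjective.

For any modularization $F$, the algebra $F(k^G)\in\Vect$ is commutative and separable. A character of it factors $F$ through a surjective ribbon functor $\bar F:\CC_G\to\DD$. The epimorphism $\bar F(\FF_{\CC_G})\to\FF_\DD$ preserves a non-degenerate pairing, so it is an isomorphism. The two categories thus have equal dimension, and $\bar F$ is an equivalence.

(3) The algebraic integers $\FPdim N=\FPdim I(N)/|G|$ are rational. Now apply \cite[Prop.~6.1.14]{EGNO}.
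\end{proof}

\section{Definition of the categories $\CC(s,s')$}\label{sec:family}

Write $\hB^+=\hB$. Let $\hB^-$ be the algebra of Lemma~\ref{lem:pre} for generators $F_i$ of weight $-\alpha_i$ and the reversed braiding $\sigma(\mu,\lambda)^{-1}$. It has the same root system and the same numbers $N_\gamma$. Let $b_i$ be the operator acting on weight $\lambda$ by $B(\alpha_i,\lambda)$.

\begin{definition}
For $s,s'\in k$, an object of $\hC(s,s')$ is an $X$-graded right $\OO$-module with graded $\OO$-linear actions of $\hB^+$ and $\hB^-$ such that
\begin{equation}\label{eq:rel}
F_jE_i-q_{ij}E_iF_j=\delta_{ij}(s-s'b_i).
\end{equation}
It is \emph{finite} if it belongs to $\SC$. We write $\CC(s,s')$ for the category of finite objects on which both algebras act through their Nichols quotients.
\end{definition}

On a tensor product we let the generators act, for $v$ of weight $\lambda$, by
\begin{equation}\label{eq:cop}
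\begin{split}
E_i(v\otimes v')&=E_iv\otimes v'+\sigma(\alpha_i,\lambda)\,v\otimes E_iv',\\
F_i(v\otimes v')&=F_iv\otimes v'+\sigma(\lambda,\alpha_i)\,v\otimes F_iv'.
\end{split}
\end{equation}
The category $\CC:=\CC(1,1)$ is that of Yetter--Drinfeld modules over $\B$ in $\SC$, that is, $\Rep\,u(\omega,\sigma)$; compare \cite[Thm.~5.1]{GLO} and \cite{LW}. The category $\PP:=\CC(0,0)$ consists of the modules in $\SC$ over a finite-dimensional connected graded Hopf algebra in the Drinfeld center of $\SC$. So it is a finite tensor category which contains $\SC$, and its simple objects are the $k_a$.

\begin{proposition}\label{prop:family}
\begin{enumerate}
\item The formulas \eqref{eq:cop} define associative tensor products $\hC(s,s')\times\hC(s',s'')\to\hC(s,s'')$.
\item The free object of $\hC(s,s')$ on $Y\in\SC$ is $\Fr_{s,s'}(Y)=\hB^+\otimes\hB^-\otimes Y$. The same holds over $k[s]$ if $s$ is an indeterminate.
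\item There is an algebraic group $U$, isomorphic to an affine space, whose coordinate ring $\ZZ$ acts on all objects by natural endomorphisms. The action on tensor products is through the coproduct. The object $\Fr_{s,s'}(Y)$ is the tensor product of $\ZZ$ with an object of $\SC$. The category $\CC(s,s')$ consists of the finite objects with central character $1\in U$.
\item For $N\in\hC(s',s'')$ the canonical map $\Fr_{s,s''}(Y\otimes N)\to\Fr_{s,s'}(Y)\otimes N$ is an isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The algebras $\hB^\pm$ act through their coproducts. If $R_{ij}$ denotes the left side of \eqref{eq:rel}, the mixed terms in its expansion cancel, and it acts by $R_{ij}\otimes1+\sigma(\alpha_i,\lambda)\sigma(\lambda,\alpha_j)\,1\otimes R_{ij}$. It remains to note that $(s-s'b_i)\otimes1+b_i\otimes(s'-s''b_i)=s-s''b_i\otimes b_i$.

(2) With tensor algebras in place of $\hB^\pm$ this holds because \eqref{eq:rel} is a rewriting rule without overlaps. For a polynomial $y$ in the $E_i$ of weight $\beta$, induction on the degree gives
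\begin{equation}\label{eq:der}
F_jy=\sigma(\beta,\alpha_j)\,yF_j+s\,\partial_jy-s'\sigma(\beta-\alpha_j,\alpha_j)\,(\partial_j'y)\,b_j .
\end{equation}
Here $E_j\otimes\partial_jy$ and $\partial_j'y\otimes E_j$ are the indicated components of the coproduct of $y$. There is a symmetric formula for polynomials in the $F_i$. The defining ideals $I^\pm$ of $\hB^\pm$ are graded Hopf ideals in degrees at least $2$, so they are stable under these derivations. Imposing them therefore divides the free object exactly by the elements whose first factor lies in $I^+$ or whose second factor lies in $I^-$.

(3) For $\gamma\in\Phi_J^+$ put $\tau=N_\gamma\gamma$. The derivations kill $Z$, since $Z$ is a subcoalgebra without elements of degree one. By \eqref{eq:skew} and \eqref{eq:der}, the weight zero operator $z_\tau^{-1}E_\gamma^{N_\gamma}$ commutes with all $E_i$, all $F_i$ and the right action of $\OO$. The same holds on the negative side. Let $\ZZ$ be the polynomial algebra on these operators. The two Hopf algebras $Z\otimes\OO$ have degree $0\in A$, so they are ordinary commutative Hopf algebras, and $\ZZ$ is their tensor product. The remaining claims follow from (2) and Lemma~\ref{lem:pre}(1).

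(4) By (2), both sides equal $\hB^+\otimes\hB^-\otimes Y\otimes N$. By \eqref{eq:cop}, the map is unitriangular for the total degree in $\hB^+\otimes\hB^-$.
\end{proof}

In particular, each $\hC(s,s')$ has non-zero finite objects with any prescribed central character $g\in U$, namely the fibers at $g$ of the free objects.

\section{Semisimple module categories}\label{sec:rank}

\begin{theorem}\label{thm:main}
Let $\MM$ be an indecomposable semisimple module category of rank $r$ over $\CC=\Rep\,u(\omega,\sigma)$.
\begin{enumerate}
\item There is an untwisted subgroup $D\subseteq A$ such that at most $r$ characters $x$ of $A/D$ satisfy $h(x)\ne0$.
\item If $N_ia_i=0$ for all $i$, then $D$ can be chosen of index $r$.
\end{enumerate}
Conversely, the index of every untwisted subgroup is the rank of an indecomposable semisimple module category.
\end{theorem}

For the converse, an untwisted subgroup $D$ gives an indecomposable $\SC$-module category of rank $[A:D]$, which we pull back along the surjective forgetful functor $\CC\to\SC$. The proof of (1) and (2) takes the rest of this section.

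\subsection{A family of algebras}

Write $\MM$ as the category of right modules over an algebra $R\in\CC$ \cite[Thm.~3.17]{EO}. By Proposition~\ref{prop:family}(1) we can consider right $R$-modules in $\hC(s,1)$. Let $s$ be an indeterminate and $Y_0=\bigoplus_{a\in A}k_a$. The module $\Fr_{s,1}(Y_0)\otimes R$ represents the exact faithful functor $\Hom_\SC(Y_0,-)$, so it is a compact projective generator. Its endomorphism algebra is
\[
\Gamma=\Hom_\SC\bigl(Y_0,\Fr_{s,1}(Y_0)\otimes R\bigr).
\]
By Proposition~\ref{prop:family}(3), $\Gamma$ is a $\ZZ[s]$-algebra that is free of finite rank. The finite-dimensional modules over its fiber $\Gamma(g,s)$ are the finite $R$-modules in $\hC(s,1)$ with central character $g$. In particular $\Gamma(1,1)$ is semisimple with $r$ blocks.

\begin{lemma}\label{lem:cartan}
Every semisimple fiber of $\Gamma$ has $r$ blocks, and the Cartan matrix of every fiber has rank at most $r$.
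\end{lemma}

\begin{proof}
The semisimple fibers lie over the set where the discriminant of the trace form is non-zero. This is a non-empty open subset of an affine space, so it is connected. Over it $\Gamma$ is separable and its center is finite \'etale, necessarily of degree $r$.

Given any point, restrict $\Gamma$ to a line through it and $(1,1)$, and complete at the given point. Primitive idempotents $e_i$ of the fiber lift to the completion. The Cartan number $\dim e_i\Gamma e_j$ can be computed in the geometric generic fiber, which is a product of $r$ matrix algebras. It equals $\sum_{l=1}^r d_{il}d_{jl}$, where $d_{il}$ is the rank of $e_i$ in the $l$-th factor.
\end{proof}

\subsection{The fibers at $s=0$}

Put $\Gamma_0=\Gamma/s\Gamma$, and let $\MM_g$ be the category of finite-dimensional $\Gamma(g,0)$-modules. The category $\PP$ acts on $\MM_g$ from the left.

\begin{lemma}\label{lem:proj}
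Let $N\in\MM_g$.
\begin{enumerate}
\item For $Y\in\SC$, the $\Gamma_0$-module $\Fr_{0,0}(Y)\otimes N$ is projective.
\item The algebra $\Gamma(g,0)$ is self-injective.
\item The group $A$ permutes the simple objects of $\MM_g$ transitively, with untwisted stabilizer.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose non-zero finite objects $L\in\hC(1,0)$ and $L'\in\hC(0,1)$ with central characters $g^{-1}$ and $g$.

(1) The module $L\otimes N$ lies in the semisimple category $\MM$, so it is a summand of a free $R$-module. It is therefore projective as an $R$-module in $\SC$. In $\SC$ the object $L$ is a non-zero sum of invertible objects. Hence $N$, and with it $Y\otimes N$, is a projective $R$-module in $\SC$.

By Proposition~\ref{prop:family}(4), $\Fr_{0,1}$ commutes with $-\otimes R$. So it induces the left adjoint of the exact forgetful functor from $R$-modules in $\hC(0,1)$ to $R$-modules in $\SC$. Thus $\Fr_{0,1}(Y\otimes N)$ is projective, and by the same proposition it is isomorphic to $\Fr_{0,0}(Y)\otimes N$.

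(2) Let $P$ be the fiber of $\Fr_{0,0}(Y)$ at $1\in U$. Every projective object of $\PP$ is a summand of such a $P$. The module $P\otimes N$ has central character $g$, so it is a quotient of the fiber of $\Fr_{0,1}(Y\otimes N)$ at $g$. The two have equal length in $\SC$, so they coincide, and $P\otimes N$ is projective in $\MM_g$. Hence $\MM_g$ is an exact $\PP$-module category. In such a category projective objects are injective \cite[Cor.~3.6]{EO}.

(3) Let $S$ and $S'$ be simple. Since $\MM$ is indecomposable, $L\otimes S'$ is a summand of $V\otimes L\otimes S$ for some $V\in\CC$. Then $(L'\otimes L)\otimes S'$ is a summand of $(L'\otimes V\otimes L)\otimes S$. Both objects in brackets lie in $\PP$. Comparing composition factors gives $k_a\otimes S'\cong k_b\otimes S$ for some $a,b\in A$. If $D$ is the stabilizer of $S$, the multiples of $S$ form a module category of rank one over $\Vect_D^\omega$. So $D$ is untwisted.
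\end{proof}

\subsection{A general central character}

Let $K\in\hC(0,0)$ be the object induced from the unit object along $\hB_J^+\otimes\hB_J^-\subseteq\hB^+\otimes\hB^-$. By Lemma~\ref{lem:pre} it belongs to $\PP$, it has a finite resolution by objects $\Fr_{0,0}(Y)$, and its class in $\Z[A]$ takes the value $h(x)h(x^{-1})$ at a character $x$. If $N_ia_i=0$ for all $i$, then $K$ is the unit object.

\begin{proposition}\label{prop:generic}
For $g$ in a dense open subset of $U$, the module $K\otimes S$ is projective in $\MM_g$ for every simple $S\in\MM_g$.
\end{proposition}

\begin{proof}
Let $N$ be the image of $\Gamma_0$ in the maximal semisimple quotient of $\Gamma_0\otimes_\ZZ\operatorname{Frac}\ZZ$. It is the quotient of $\Gamma_0$ by a nilpotent ideal. As the characteristic is zero, for $g$ in a dense open set $N$ is free over $\ZZ$ near $g$ and the fiber $N_g$ is a semisimple algebra. Then every simple object of $\MM_g$ is a summand of $N_g$.

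Fix such a $g$ and put $W=K\otimes N$. This $\Gamma_0$-module is free over $\ZZ$ near $g$, with fiber $W_g=K\otimes N_g$. Tensoring the resolution of $K$ with $N_g$ and using Lemma~\ref{lem:proj}(1), we see that $W_g$ has finite projective dimension over $\Gamma_0$.

Let $S'\in\MM_g$. Locally at $g$, the module $W_g$ is obtained from $W$ by dividing successively by the members of a regular sequence in $\ZZ$. Each member acts by zero on $\Ext_{\Gamma_0}^i(-,S')$. The long exact sequences therefore give surjections
\[
\Ext^i_{\Gamma_0}(W_g,S')\twoheadrightarrow\Ext^i_{\Gamma_0}(W,S')\cong\Ext^i_{\Gamma(g,0)}(W_g,S'),
\]
where the isomorphism holds by flatness. So $W_g$ has finite projective dimension over $\Gamma(g,0)$. This algebra is self-injective by Lemma~\ref{lem:proj}(2), so $W_g$ is projective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $g$ as in Proposition~\ref{prop:generic}. By Lemma~\ref{lem:proj}(3), the Grothendieck group of $\MM_g$ is $\Z[A/D]$ for an untwisted subgroup $D$. The span of the projective classes contains $[K]\cdot\Z[A/D]$. The rank of this subgroup is the number of characters $x$ of $A/D$ with $h(x)h(x^{-1})\neq0$, and $h(x^{-1})$ is $h(x)$ times a root of unity. By Lemma~\ref{lem:cartan} this number is at most $r$, which proves (1).

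In case (2), $K$ is the unit object, so $\MM_g$ is semisimple. Lemma~\ref{lem:cartan} then gives $[A:D]=r$.
\end{proof}

\begin{corollary}\label{cor:hopf}
If $\omega$ is a coboundary, then $u(\omega,\sigma)$ is twist equivalent to a Hopf algebra. Conversely, suppose that it is twist equivalent to a Hopf algebra.
\begin{enumerate}
\item If every $\gamma\in\Phi^+\setminus\Phi_J^+$ has odd $N_\gamma$ or lies in $2A$, then $\omega$ is a coboundary.
\item If $m\gamma=0$ in $A$ and $Q(\gamma)^m=1$ for all $\gamma\in\Phi^+\setminus\Phi_J^+$, then $Q^m$ is trivial on $A[m]$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply the theorem with $r=1$. Since $h(1)\neq0$, the function $h$ vanishes at every non-trivial character of $A/D$.

In case (1), $h$ does not vanish at any character of order two. So $[A:D]$ is odd, and Lemma~\ref{lem:omega} applies. In case (2), let $A'$ be generated by the roots outside $\Phi_J^+$. A character that is trivial on $A'$ has $h\neq0$, so $A=D+A'$. As $A'\subseteq A[m]$, it follows that $A[m]=(D\cap A[m])+A'$. The character $Q^m$ is trivial on both summands.
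\end{proof}

\section{Hopf algebras with a non-trivial associator on the Cartan part}\label{sec:counter}

\begin{theorem}\label{thm:counter}
Let $m\geq2$ be even. Consider the Dynkin diagram of a finite-dimensional Nichols algebra of diagonal type whose labels are roots of unity. Suppose it has two non-adjacent vertices labelled $-1$. Then there are data $(A,Q,a_i)$ with this diagram such that
\begin{enumerate}
\item $Q$ is non-degenerate and $Q^m$ is non-trivial on $A[m]$, so that $\omega$ is not a coboundary;
\item the factorizable quasi-Hopf algebra $u(\omega,\sigma)$ is twist equivalent to a Hopf algebra.
\end{enumerate}
For the diagram consisting of just these two vertices one can take $A=\Z_m^2\times\Z_{2m}^2$.
\end{theorem}

In the two-vertex example Corollary~\ref{cor:hopf}(2) applies to $2m$, while its conclusion fails for $m$. So that bound is optimal. For $m=2$ the algebra has dimension $64\cdot16=1024$. The theorem covers, for instance, the diagrams of $\mathfrak{sl}(2|2)$ that have two odd end vertices.

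We first give a sufficient condition for a fiber functor.

\begin{proposition}\label{prop:clifford}
Let $q_{11}=q_{22}=-1$ and $q_{12}q_{21}=1$. Suppose that $X'\subset X$ is a sublattice of index two which contains $X_0$ but neither $\alpha_1$ nor $\alpha_2$. Suppose that $\varepsilon$ is an alternating bicharacter on $X'$ such that, for all $d\in X'$,
\begin{equation}\label{eq:eps}
\varepsilon(\tau,d)=\sigma(\tau,d)\ \ \text{for }\tau\in X_0\cup\{\alpha_1-\alpha_2\},\qquad
\varepsilon(d,\alpha_1+\alpha_2)=\sigma(d,\alpha_1+\alpha_2).
\end{equation}
Then $\CC$ has a fiber functor.
\end{proposition}

\begin{proof}
Forgetting the operators $E_i,F_i$ with $i\geq3$ is a tensor functor, so we may assume $n=2$. Put $p=q_{12}$. Let $\OO'=\bigoplus_{d\in X'}kz_d$ be the twisted group algebra with $z_dz_{d'}=\varepsilon(d,d')z_{d'}z_d$. It contains $\OO$. By \eqref{eq:eps}, a graded left $\OO'$-module with finite-dimensional components is an object of $\SC$, with the right action of $\OO$ commuting with $\OO'$. All modules below are of this kind. Put $z=z_{\alpha_1-\alpha_2}$ and $w=z_{-\alpha_1-\alpha_2}$.

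\emph{Step 1: an auxiliary module category.} Let $\mathcal N$ consist of the $\OO'$-modules with operators $E_i,F_i$ of weights $\pm\alpha_i$ satisfying \eqref{eq:rel} for $(s,s')=(0,1)$ and
\begin{gather*}
E_iz_d=\sigma(\alpha_i,d)z_dE_i,\qquad F_iz_d=\sigma(d,\alpha_i)z_dF_i,\qquad E_i^2=F_i^2=0,\\
E_1E_2=pE_2E_1,\qquad F_1F_2-pF_2F_1=w .
\end{gather*}
The elements $E_i^2$, $F_i^2$, $E_1E_2-pE_2E_1$ and $F_1F_2-pF_2F_1$ are primitive. So \eqref{eq:cop}, with $\OO'$ acting on the first factor, makes $\mathcal N$ a right $\CC$-module category.

It is non-zero. Indeed, on $N_1=\OO'\oplus F_1\OO'$ put $E_i=0$, $F_1^2=0$, $F_2\OO'=0$ and $F_2F_1z_d=-p^{-1}wz_d$. The last condition in \eqref{eq:eps} and the identity $F_1w=-pwF_1$ show that $N_1$ satisfies the displayed relations. It satisfies \eqref{eq:rel} for $(s,s')=(0,0)$. Hence $N_1\otimes L\in\mathcal N$ for every $L\in\CC(0,1)$.

\emph{Step 2: forgetting one generator.} On an object of $\mathcal N$ put $E=E_1+zE_2$. We have $E_iz=-p^{-1}zE_i$ and $F_iz=-pzF_i$. Together with \eqref{eq:eps} this gives
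\begin{equation}\label{eq:M}
\begin{gathered}
Ez_d=\sigma(\alpha_1,d)z_dE,\qquad F_iz_d=\sigma(d,\alpha_i)z_dF_i,\qquad E^2=F_i^2=0,\\
F_1E+EF_1=-b_1,\qquad F_2E-pEF_2=pzb_2,\qquad F_1F_2-pF_2F_1=w .
\end{gathered}
\end{equation}
Let $\MM$ be the category of $\OO'$-modules with operators $E,F_1,F_2$ of weights $\alpha_1,-\alpha_1,-\alpha_2$ satisfying \eqref{eq:M}. It is non-zero by Step 1.

\emph{Step 3: $\MM\cong\Vect$.} The operators $b_i$ are invertible and commute with $E,F_1,F_2,z,w$. So for $N\in\MM$ the relations between $E$ and $F_1$ give $N=N'\oplus F_1N'$, where $N'=\ker E$. Put
\[
T=F_2+pzb_2b_1^{-1}F_1 .
\]
For $v\in N'$ we have $EF_2v=-zb_2v$ and $EzF_1v=p^{-1}zb_1v$, so $T$ preserves $N'$. Moreover,
\[
Tz_d=\sigma(d,\alpha_2)z_dT,\qquad T^2=pb_2b_1^{-1}z(F_1F_2-pF_2F_1)=pb_2b_1^{-1}zw .
\]
Thus $T$ is invertible, and its weight $-\alpha_2$ is not in $X'$. Writing $N_0'$ for the weight zero part of $N'$, we get
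\[
N=\bigoplus_{i,j\in\{0,1\}}\ \bigoplus_{d\in X'}F_1^iT^jz_dN_0' .
\]
The relations give the action of each generator on these summands by formulas that do not depend on $N$. So $N\mapsto N_0'$ is fully faithful, and every subspace of $N_0'$ generates a direct summand. As $\MM\neq0$, this functor is an equivalence onto $\Vect$.

\emph{Step 4: the action of $\CC$.} For $N\in\mathcal N$ and $V\in\CC$, the operator $E$ acts on $N\otimes V$ by
\[
E\otimes1+\sigma(\alpha_1,\lambda)\,1\otimes E_1+\sigma(\alpha_2,\lambda)\,z\otimes E_2 ,
\]
where $\lambda$ is the weight of the first factor. This formula, like those for $F_i$ and $z_d$, uses only the structure of $N$ as an object of $\MM$. By Step 3, every object of $\MM$ is a summand of one that comes from $\mathcal N$. So the same formulas define an object $N\otimes V\in\MM$ for all $N\in\MM$, and this action is associative. Hence $\MM\cong\Vect$ is a $\CC$-module category.
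\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $\zeta$ be a primitive $2m$-th root of unity. For the two-vertex diagram take $X=\Z^4$, $X_0=(m\Z)^2\oplus(2m\Z)^2$, $X'=\{\lambda\mid\lambda_1\equiv\lambda_2\bmod2\}$ and
\begin{gather*}
\sigma(\lambda,\mu)=\zeta^{\lambda_1\mu_1-\lambda_2\mu_2+\lambda_3\mu_4},\qquad
\varepsilon(\lambda,\mu)=\zeta^{\lambda_1\mu_2-\lambda_2\mu_1+\lambda_3\mu_4-\lambda_4\mu_3},\\
\alpha_1=(1,0,1,m-1),\qquad\alpha_2=(0,1,-1,m-1).
\end{gather*}
The form $Q(\lambda)=\sigma(\lambda,\lambda)$ descends to a non-degenerate form on $A=X/X_0$. The element $a=(1,0,0,0)$ has order $m$, and $Q(a)^m=-1$. Also $q_{11}=q_{22}=-1$ and $q_{12}q_{21}=1$.

We check \eqref{eq:eps}. For $\tau=(m,0,0,0)$ and $\tau=(0,m,0,0)$, both sides equal $(-1)^{d_1}=(-1)^{d_2}$. For the other two generators of $X_0$ both sides equal $1$. For $\alpha_1-\alpha_2=(1,-1,2,0)$ both equal $\zeta^{d_1+d_2+2d_4}$. For $\alpha_1+\alpha_2=(1,1,0,2m-2)$ both equal $\zeta^{d_1-d_2-2d_3}$. So Proposition~\ref{prop:clifford} applies.

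For a general diagram, number the two given vertices $1$ and $2$. Choose a root of unity $\xi$, of order $M$, such that all labels are powers of $\xi^2$. Add to $X$ and to $X'$ an orthogonal summand $\Z^n\oplus\Z^n$, and add $M$ times this summand to $X_0$. On pairs $(u,v),(u',v')$ in it put $\sigma=\xi^{u\cdot v'}$ and $\varepsilon=\xi^{u\cdot v'-u'\cdot v}$. With $e_i$ the standard basis of $\Z^n$, add $(e_1,e_2)$ to $\alpha_1$ and $(-e_1,e_2)$ to $\alpha_2$. This preserves all the properties just checked. For $j\geq3$ take $\alpha_j=(e_j+c_je_2,\sum_{l\neq2}m_{jl}e_l)$ in the new summand. For distinct $j,l\ge3$ we then have
\[
B(a_j,a_1)=\xi^{c_j+m_{j1}},\quad B(a_j,a_2)=\xi^{c_j-m_{j1}},\quad Q(a_j)=\xi^{m_{jj}},\quad B(a_j,a_l)=\xi^{m_{jl}+m_{lj}},
\]
so the integers $c_j,m_{jl}$ can be chosen to realize the diagram. Factorizability follows from the non-degeneracy of $Q$ by \cite[Thm.~6.2]{Sh}.
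\end{proof}

\section{Application: the modularized small quantum groups}\label{sec:app}

Let $u=u_q(\g,\Lambda)$ carry one of the $R$-matrices in \cite[\S4]{GLO} and a ribbon element. Its weights form the group $\widehat G$, and its transparent simple modules are the characters in $T=\Rad(B)$. By Theorem~\ref{thm:mod}, $\Rep\,u$ is modularizable if and only if both $Q$ and the twist are trivial on $T$. In that case every modularization is equivalent to the category $\CC$ for $A=\widehat G/T$, since de-equivariantization just enlarges $X_0$.

\begin{remark}
The condition on the twist does not follow from the one on $Q$, so it should be included in the standing assumption of \cite[\S6]{GLO}. For $\mathfrak{sl}_4$, $\Lambda=\Lambda_R$ and $q$ of order $16$, the form $Q$ is trivial on $T=8\Lambda_W/16\Lambda_W$. But the unique pivot $K_{2\rho}^{\pm1}$ acts by $-1$ on the transparent module whose weight is eight times the first fundamental weight.
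\end{remark}

\begin{corollary}
Suppose that $\Rep\,u$ is modularizable. The ranks of the indecomposable semisimple module categories over its modularization are exactly the indices of the subgroups $D\subseteq\widehat G/T$ with $Q(a)^{\operatorname{ord}a}=1$ for all $a\in D$. In particular, it can be modularized by a Hopf algebra if and only if this holds for $D=\widehat G/T$.
\end{corollary}

\begin{proof}
Each generator of the Nichols algebra is a root vector for some root $\gamma$ of $\g$, of weight $\chi=q^{(\gamma,-)}$. We have $Q(\chi)=q^{(\gamma,\gamma)}$ and $B(\chi,\psi)=\psi(K_\gamma)^2$. Let $N$ be the order of $Q(\chi)$. Since $2(\gamma,\nu)\in(\gamma,\gamma)\Z$ for all $\nu\in\Lambda$, we get $K_\gamma^{2N}=1$, and hence $\chi^N\in T$. So Theorem~\ref{thm:main}(2) applies, and Lemma~\ref{lem:omega} gives the statement.
\end{proof}

For the algebra attached to the triplet vertex algebra \cite{CGR} we have $A=\Z_{2p}$ and $Q(a)=e^{\pm\pi i a^2/2p}$. The subgroup generated by a divisor $d$ of $2p$ has index $d$, and $Q(d)^{2p/d}=(-1)^d$. So the possible ranks are exactly the even divisors of $2p$.

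\begin{thebibliography}{DGNO}
\bibitem[AAR]{AAR} N.~Andruskiewitsch, I.~Angiono, F.~Rossi Bertone, \emph{Lie algebras arising from Nichols algebras of diagonal type}, arXiv:1911.06586.
\bibitem[An]{An} I.~Angiono, \emph{Distinguished pre-Nichols algebras}, Transform. Groups 21 (2016); numbering as in arXiv:1405.6681.
\bibitem[Bi]{Bi} J.~Bichon, \emph{Hopf--Galois objects and cogroupoids}, Rev. Un. Mat. Argentina 55 (2014).
\bibitem[Br]{Br} A.~Brugui\`eres, \emph{Cat\'egories pr\'emodulaires, modularisations et invariants des vari\'et\'es de dimension 3}, Math. Ann. 316 (2000).
\bibitem[CGR]{CGR} T.~Creutzig, A.~M.~Gainutdinov, I.~Runkel, \emph{A quasi-Hopf algebra for the triplet vertex operator algebra}, arXiv:1712.07260.
\bibitem[DGNO]{DGNO} V.~Drinfeld, S.~Gelaki, D.~Nikshych, V.~Ostrik, \emph{On braided fusion categories I}, Selecta Math. 16 (2010).
\bibitem[EG]{EG} P.~Etingof, S.~Gelaki, \emph{On radically graded finite-dimensional quasi-Hopf algebras}, Mosc. Math. J. 5 (2005).
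\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik, \emph{Tensor categories}, Amer. Math. Soc., 2015.
\bibitem[EO]{EO} P.~Etingof, V.~Ostrik, \emph{Finite tensor categories}, Mosc. Math. J. 4 (2004).
\bibitem[GLO]{GLO} A.~M.~Gainutdinov, S.~Lentner, T.~Ohrmann, \emph{Modularization of small quantum groups}, arXiv:1809.02116.
\bibitem[Kl]{Kl} S.~Kleiman, \emph{The transversality of a general translate}, Compositio Math. 28 (1974).
\bibitem[LW]{LW} R.~Laugwitz, C.~Walton, \emph{Constructing non-semisimple modular categories with relative monoidal centers}, arXiv:2010.11872.
\bibitem[Li]{Li} G.~Liu, \emph{The quasi-Hopf analogue of $u_q(\mathfrak{sl}_2)$}, arXiv:1202.1631.
\bibitem[LVZ]{LVZ} G.~Liu, F.~Van Oystaeyen, Y.~Zhang, \emph{Quasi-Frobenius-Lusztig kernels for simple Lie algebras}, arXiv:1303.0385.
\bibitem[Mo]{Mo} M.~Mombelli, \emph{Module categories over pointed Hopf algebras}, arXiv:0811.4090.
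\bibitem[M\"u]{Mu} M.~M\"uger, \emph{Galois theory for braided tensor categories and the modular closure}, Adv. Math. 150 (2000).
\bibitem[NSS]{NSS} D.~Nakamura, T.~Shibata, K.~Shimizu, \emph{Exact module categories over $\mathrm{Rep}(u_q(\mathfrak{sl}_2))$}, arXiv:2503.21265.
\bibitem[N1]{N1} C.~Negron, \emph{Twists of quantum Borel algebras}, arXiv:1707.07802.
\bibitem[N2]{N2} C.~Negron, \emph{Log-modular quantum groups at even roots of unity and the quantum Frobenius I}, arXiv:1812.02277.
\bibitem[N3]{N3} C.~Negron, \emph{Quantum Frobenius and modularity for quantum groups at arbitrary roots of 1}, arXiv:2311.13797.
\bibitem[Sh]{Sh} K.~Shimizu, \emph{Non-degeneracy conditions for braided finite tensor categories}, arXiv:1602.06534.
\bibitem[SY]{SY} K.~Shimizu, H.~Yadav, \emph{Transparent subalgebras and local module categories}, arXiv:2608.19153.
\end{thebibliography}

\end{document}
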